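\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\DeclareMathOperator{\dist}{dist}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title{Congestion of Low-Stretch Permutation Routing on the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every permutation of the $d$-dimensional hypercube can be routed with constant congestion if packets may take long
detours. We show that the detours cannot be avoided. For every constant $s$, there is a permutation that has congestion
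$2^{\Omega(d)}$ whenever each packet travels at most $s$ times the distance to its destination. This holds even for
offline, fractional routings, and it is optimal up to the constant in the exponent. More generally, stretch $s$ forces
congestion $2^{d/2^{O(s)}}/d$, so polynomial congestion requires stretch $\Omega(\log d)$.

Previously, the best lower bound for shortest paths was roughly $\sqrt d$, due to Bri\"et, Chakraborty,
Garc\'ia-Soriano, and Matsliah (Combinatorica 2012). Our result also determines the worst case of the Lehman--Ron
routing problem with prescribed pairs in the directed hypercube: the fraction of pairs that can be joined by
edge-disjoint paths may be as small as $2^{-\Theta(d)}$.
\end{abstract}

\section{Introduction}

In the \emph{permutation routing problem} on the hypercube $Q_d=\{0,1\}^d$, we are given a permutation $\pi$ of the
vertices, and each vertex $x$ has to send a packet to $\pi(x)$. A \emph{routing} of $\pi$ assigns to each $x$ a
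distribution over walks from $x$ to $\pi(x)$. Its \emph{congestion} is
$$
\max_{\text{edges } e}\ \sum_{x\in Q_d}\Pr(\text{the walk of $x$ uses $e$}).
$$
The routing has \emph{stretch} at most $s$ if the walk of each $x$ always has length at most $s\cdot\dist(x,\pi(x))$,
where $\dist$ is the Hamming distance. Congestion measures how evenly the traffic is spread, and stretch measures how
well the routing respects locality. In this paper, we ask whether both can be small at once. We place no restriction
on how the routing is chosen: it may depend on the whole of $\pi$, and it need not be efficiently computable.

\paragraph{Routing with and without detours.} If we ignore stretch, the problem is solved by the classical scheme of
Valiant and Brebner, which sends every packet through a uniformly random vertex.

\begin{theorem}[\cite{VB81}]\label{thm:valiant}
Every permutation of $Q_d$ has a routing of congestion $O(1)$ in which all walks have length at most $2d$.
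\end{theorem}

In this scheme, a packet travels about $d$ steps however close its destination is. At the other extreme, the strong
form of a conjecture of Szymanski~\cite{Szy89} asserts that every permutation can be routed along \emph{shortest}
paths that use each edge at most once in each direction. Lubiw~\cite{Lub90} refuted this form of the conjecture.
Bri\"et, Chakraborty, Garc\'ia-Soriano, and Matsliah~\cite{BCGM12} then showed that shortest paths may require
congestion $d^{1/2-\delta}$, for every $\delta>0$. To the best of our knowledge, it has remained open whether congestion
polynomial in $d$ can always be achieved with shortest paths, or at least with constant stretch.

\paragraph{Our result.} We show that the answer to both questions is no.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that for every integer $s\geq1$ and every $d\geq 2^{Ks}$, the following holds.
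There is a permutation $\pi$ of $Q_d$ such that every routing of $\pi$ with stretch at most $s$ has congestion at least
$$
\frac1d\cdot 2^{\,d/2^{Ks}}.
$$
\end{theorem}

Thus, every constant stretch forces congestion $2^{\Omega(d)}$, which is a fixed power of the size of the network.
Stretch $\lfloor(\log_2 d)/(2K)\rfloor$ still forces congestion $2^{\sqrt d}/d$. Figure~\ref{fig:bounds} compares
these bounds with earlier ones. The constant $K$ in our proof is very large, and we make no attempt to optimize it.

Theorem~\ref{thm:main} has a counterpart in the directed hypercube, whose edges change a $0$ to a $1$. Write $x\prec y$
if there is a directed path of positive length from $x$ to $y$. Suppose that we are given $m$ pairs $x_i\prec y_i$,
where the sources $x_i$ are distinct and have the same Hamming weight, and the same is true of the sinks $y_i$. Lehman
and Ron~\cite{LR01} proved that there are $m$ vertex-disjoint directed paths from the set of sources to the set of
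sinks. These paths need not join $x_i$ to $y_i$. Motivated by monotonicity testing, Lehman and Ron asked whether
\emph{prescribed} pairs can be joined by edge-disjoint paths. It was shown in~\cite{BCGM12} that for some families of
source--sink pairs only about a $1/\sqrt d$ fraction can be so joined. We show that the fraction can be exponentially
small, even in the two-layer setting of the Lehman--Ron theorem.

\begin{theorem}\label{thm:directed}
For every sufficiently large $d$, there are $m\geq1$ pairs $x_i\prec y_i$ in $Q_d$, with distinct sources of one weight
and distinct sinks of another weight, and a set of at most $2^{-\Omega(d)}m$ edges that meets every directed path from
$x_i$ to $y_i$, for every $i$. In particular, at most a $2^{-\Omega(d)}$ fraction of the pairs can be joined by
edge-disjoint directed paths.
\end{theorem}

Our construction also has a geometric consequence. Say that a map $f$ from $Q_d$ to a metric space \emph{stretches} an
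edge $xy$ if the distance between $f(x)$ and $f(y)$ exceeds $1$. A real-valued map that stretches an $o(1/d)$ fraction
of the edges is $1$-Lipschitz on almost all vertices~\cite{CS13}. For general targets, this fails by a logarithmic
factor.

\begin{theorem}\label{thm:lipschitz}
For every integer $s\geq 1$ and every $d\geq2^{Ks}$, there is a map from $Q_d$ to a metric space that stretches at most
a $2^{-d^{1/3}/2^{Ks}}$ fraction of the edges, but is not $s$-Lipschitz on any set containing two thirds of the vertices.
\end{theorem}

In Appendix~\ref{sec:hilbert}, we show that the loss is only $O(\sqrt{\log d})$ when the target is a Hilbert space.

Finally, let us discuss how tight our bounds are. Congestion never exceeds $2^d$, and a single pair can always be
routed. Hence Theorem~\ref{thm:main} for constant $s$ and Theorem~\ref{thm:directed} are optimal up to the constant in
the exponent. That constant must tend to zero as $s$ grows. Indeed, we can route the pairs at distance at least $2d/s$
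by Theorem~\ref{thm:valiant} and the remaining pairs along shortest paths. For $s\geq4$, this gives stretch at most $s$
and congestion $2^{O(d\log s/s)}$. We do not determine the least stretch that always permits polynomial congestion. By
Theorems~\ref{thm:valiant} and~\ref{thm:main}, it lies between $\Omega(\log d)$ and $O(d)$.

\begin{figure}
\centering
\begin{tabular}{|c|c|c|}
\hline
Reference & Stretch & Worst-case congestion\\
\hline
\cite{VB81} & $2d$ & $O(1)$\\
\cite{Lub90} & $1$ & more than $1$ (one path per packet)\\
\cite{BCGM12} & $1$ & at least $d^{1/2-\delta}$\\
This work & any constant & $2^{\Theta(d)}$\\
This work & $c\log d$, for a small $c>0$ & at least $2^{\sqrt d}/d$\\
\hline
\end{tabular}
\caption{Stretch and congestion of permutation routing on $Q_d$}
\label{fig:bounds}
\end{figure}

\paragraph{Related work.} Exponential congestion is a familiar phenomenon for \emph{deterministic oblivious} routing,
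where one path is fixed in advance for each pair of vertices~\cite{BH85,KKT91}. There the bad permutation is chosen
after the paths, and randomization removes the obstacle. In Theorem~\ref{thm:main}, the permutation is chosen first.

Busch, Magdon-Ismail, and Xi~\cite{BMX08} showed that on meshes of fixed dimension, oblivious routing can achieve
constant stretch together with congestion within a logarithmic factor of the unconstrained optimum. Their guarantees
deteriorate with the dimension. Theorem~\ref{thm:main} shows that on the hypercube, no scheme with stretch $o(\log d)$
comes within a polylogarithmic factor (in the number of vertices) of that optimum, whether it is oblivious or not.

Ghaffari, Haeupler, and Zuzic~\cite{GHZ21} constructed oblivious routings for general graphs that compete with the
best routing on short paths. The graphs in which all local demands admit short routings of low congestion are the
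\emph{length-constrained expanders} of Haeupler, R\"acke, and Ghaffari~\cite{HRG22}. In our hard instance, all relevant
pairs are at the same distance. It follows that at that distance scale, the hypercube is not a length-constrained
expander with length slack $o(\log d)$ and inverse-polynomial conductance.

The connection between routing and property testing is discussed in~\cite{LR01,BCGM12,CS25}. Chakrabarty and
Seshadhri~\cite{CS25} recently strengthened the Lehman--Ron theorem in the setting where sources and sinks may be paired
freely. Lipschitz testing on the hypercube was introduced by Jha and Raskhodnikova~\cite{JR13}.

\subsection{Proof Overview}

We construct a large set $A$ of sources, an injective map $\pi\colon A\to Q_d$, and a set $B$ that is exponentially
smaller than $A$, such that every short walk from $x\in A$ to $\pi(x)$ visits $B$. The set $B$ consists of vertices at
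which an unlikely coincidence occurs. We explain the construction in three steps.

\medskip
\noindent\textbf{Duplicated bits.} Split the coordinates into $n$ blocks, and let each block encode a short string,
which we call its \emph{symbol}. As with the syndrome of a Hamming code, we can arrange that flipping one coordinate
changes the symbol to any desired value. Let $\pi$ permute the bits of the symbols among the blocks, along the edges of
an expander. Then $x$ and $\pi(x)$ differ in at most one coordinate per block.

A shortest path updates the blocks one at a time. At some moment, half of them have their new symbols and half have
their old ones. By expansion, $\Omega(n)$ bits have then been written to their new place but not yet erased from their
old place. A random vertex has so many duplicated bits with probability $2^{-\Omega(n)}$, even if we allow for all ways
to choose the two halves. This already gives exponential congestion for shortest paths.

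However, a packet can avoid the coincidence with stretch $3$. It first \emph{scrambles} each symbol by flipping a random
coordinate in each block, then makes the required flips, and finally undoes the scrambling.

\medskip
\noindent\textbf{Addresses.} To defeat this strategy, we run $h$ copies of the construction, called \emph{levels}, on the
same coordinates. Each coordinate carries $h$ digits, one per level, and the flips made by $\pi$ update all levels at
once. We need to ensure that one extra flip cannot scramble all levels at once as well.

To this end, we keep many candidate symbols at each level $k$, one for each \emph{address}. The digits of a coordinate
above level $k$ form the address of the symbol that it affects. The flips made by $\pi$ determine one address at each
level, and only the symbols at these addresses matter. A flip that scrambles level $k$ must agree with $\pi$ in all digits
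above level $k$ and disagree with it at level $k$. Such a flip has the wrong address at all lower levels, and the
expected digit at all higher levels. Hence the packet has to pay for each level separately, and a walk of length
$o(hn)$ leaves some level almost unscrambled.

\medskip
\noindent\textbf{Counters.} The addresses depend on $x$, whereas $B$ must not. We therefore take a union bound over all
addresses. We can afford it if the number of symbols drops by a large constant factor from each level to the next, so we
place the symbols at the nodes of a forest of $64$-ary trees. Scrambling a level should still cost $\Omega(n)$ flips.
Thus a symbol at level $k$ should typically withstand about $64^k$ flips. We achieve this by reading it from the
Hamming weights of large sets of coordinates, rounded to multiples of $64^k$. Each level increases the dimension by only
a constant factor, which leaves room for $\Omega(\log d)$ levels.

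\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$. A \emph{walk} is a sequence of vertices in which consecutive vertices are adjacent. Each
\emph{step} of a walk flips one coordinate, and the \emph{length} of the walk is its number of steps. The \emph{weight}
of a binary string is its number of ones.

We use three standard facts. For completeness, we prove them in Appendix~\ref{sec:facts}.

\begin{claim}\label{cl:residues}
Let $M\geq1$ and $m\geq100M^2$ be integers. The weight of a uniformly random string in $\{0,1\}^m$ falls in each residue
class modulo $M$ with probability between $0.9/M$ and $1.1/M$.
\end{claim}

\begin{claim}\label{cl:successor}
For every $b\geq1$, there is an injective map $\rho$, defined on all but at most a $1/\sqrt b$ fraction of $\{0,1\}^b$,
such that $\rho(w)$ is obtained from $w$ by changing a single $0$ to a $1$.
\end{claim}

\begin{claim}\label{cl:mixing}
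For every set $V$ of size $m\geq 1$, there are permutations $\tau_1,\dots,\tau_{100}$ of $V$ such that for all disjoint
$S,T\subset V$ with $|S|,|T|\geq0.47m$, we have
$$
\bigl|\{(u,j)\in T\times[100]:\tau_j(u)\in S\}\bigr|\geq10m.
$$
\end{claim}

Throughout the paper, we let
$$
\Sigma=\bbF_2^{100},\qquad \theta=2^{-400},\qquad \kappa=50/\theta,\qquad K=131\kappa .
$$
We call the elements of $\Sigma$ \emph{digits}. We denote the $j$-th bit of a digit $c$ by $c[j]$, and the standard basis
of $\Sigma$ by $e_1,\dots,e_{100}$.

\section{A small set blocks all short walks}

In this section, we derive our results from Theorem~\ref{thm:block}. We prove that theorem in
Sections~\ref{sec:demand} and~\ref{sec:blocking}. The former constructs the pairs to be routed, and the latter constructs
the set that blocks them.

\subsection{Statement of Theorem~\ref{thm:block}}

\begin{theorem}\label{thm:block}
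Let $h\geq1$ and $N\geq100$ be integers, and let $g=64^{h-1}$ and $n=gN$. Let $b\geq400g^2$ and $d\geq2^{100h}nb$ be
integers. Then there are sets $A,B\subset Q_d$ and an injective map $\pi\colon A\to Q_d$ such that
\begin{enumerate}
\item $x\prec\pi(x)$ and $\dist(x,\pi(x))=n$ for every $x\in A$;
\item $|A|\geq\frac67\bigl(1-3g/\sqrt b\bigr)^n\,2^d$;
\item $|B|\leq2^{-5N}\,2^d$;
\item for every $x\in A$, every walk from $x$ to $\pi(x)$ of length at most $hn/\kappa$ visits $B$.
\end{enumerate}
\end{theorem}

\subsection{Proof of main results}

In all three proofs, we let $h=\kappa s$, so that $hn/\kappa=sn$ and $2^{Ks}=2^{131h}$. Note that
$900g^5\leq2^{30h}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=\lfloor d/2^{130h}\rfloor$ and $b=400g^4$. Since $d\geq2^{131h}$, we have $N\geq2^h\geq100$ and
$N\geq d/2^{Ks}$. Also, $2^{100h}nb=400g^5\,2^{100h}N\leq d$. Hence we can apply Theorem~\ref{thm:block}. By Bernoulli's
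inequality,
$$
\bigl(1-3g/\sqrt b\bigr)^n=\bigl(1-0.15/g\bigr)^{gN}\geq0.85^N .
$$
Therefore, $|A|\geq2^{-N}2^d$ and
\begin{equation}\label{eq:ratio}
|B|\leq2^{-4N}|A|.
\end{equation}
Extend $\pi$ arbitrarily to a permutation of $Q_d$, and consider a routing with stretch at most $s$. For every $x\in A$,
the walk of $x$ has length between $n$ and $sn$. By item 4, it always uses an edge incident to $B$. There are at most
$d|B|$ such edges, so the congestion is at least $|A|/(d|B|)\geq2^{4N}/d\geq2^{d/2^{Ks}}/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
Take $A$, $B$, and $\pi$ from the previous proof with $s=1$. Let $x_1,\dots,x_m$ be the vertices of $A$ that have the
most common weight in $A$, and let $y_i=\pi(x_i)$. Then $m\geq|A|/(d+1)$. By item 1, the vertices $y_i$ also have a common
weight, and every directed path from $x_i$ to $y_i$ has length $n$. Hence every such path uses an edge incident to $B$.
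By~(\ref{eq:ratio}), the number of these edges is at most $d(d+1)2^{-4N}m=2^{-\Omega(d)}m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}]
Let $N=\lfloor(d/2^{130h})^{1/3}\rfloor$ and $b=900g^2n^2$. Then $N\geq100$, $N\geq d^{1/3}/2^{Ks}$, and
$2^{100h}nb=900g^5\,2^{100h}N^3\leq d$. Theorem~\ref{thm:block} gives
$$
|A|\geq\frac67\Bigl(1-\frac1{10n}\Bigr)^n2^d\geq\frac34\cdot2^d .
$$
Give length $sn+1$ to the edges incident to $B$ and length $1$ to all other edges. Let $f$ be the identity map from $Q_d$
to the resulting shortest-path metric. Only edges incident to $B$ can be stretched, and they form at most a
$2|B|/2^d\leq2^{-N}$ fraction of all edges.

By item 4, the distance between $f(x)$ and $f(\pi(x))$ exceeds $sn$ for every $x\in A$. Thus a set on which $f$ is
$s$-Lipschitz omits a vertex from each pair $\{x,\pi(x)\}$. Every vertex lies in at most two of these pairs, so the set
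omits at least $|A|/2\geq\frac38\cdot2^d$ vertices.
\end{proof}

\section{The hard pairs}\label{sec:demand}

In this section, we define $A$ and $\pi$ and prove items 1 and 2 of Theorem~\ref{thm:block}.

We may assume that $d=2^{100h}nb$. Indeed, if there are additional coordinates, we let $\pi$ keep them fixed and let
membership in $A$ and $B$ ignore them. Deleting from a walk the steps in these coordinates does not increase its length.

\subsection{Counters and symbols}

Consider a forest of $N$ complete $64$-ary trees, each with $h$ levels. The leaves are at level $0$, and the roots are at
level $h-1$. Let $V_k$ be the set of nodes at level $k$. Every node in $V_k$ has $g_k=64^k$ leaves under it (a leaf is
under itself), and $V_k$ has size $n_k=n/g_k$. In particular, there are $n$ leaves, and $n_k\geq N\geq100$ for all $k$. For
a leaf $i$, let $i^{(k)}$ be its ancestor at level $k$.

We split the $d$ coordinates into \emph{boxes} of size $b$. There is one box $(i,a)$ for every leaf $i$ and every sequence
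of digits $a=(a_0,\dots,a_{h-1})\in\Sigma^h$.

A \emph{labeling above level $k$} is a map $\lambda\colon V_{k+1}\cup\dots\cup V_{h-1}\to\Sigma$. For $k=h-1$, the only such
labeling is the empty one. There are at most $n_k/63$ nodes above level $k$, so
\begin{equation}\label{eq:labelings}
\text{the number of labelings above level $k$ is at most }2^{100n_k/63}\leq2^{1.6n_k}.
\end{equation}

\begin{definition}
Let $u\in V_k$ and $c\in\Sigma$, and let $\lambda$ be a labeling above level $k$. The \emph{counter} $W^\lambda_{u,c}(z)$ is
the total weight of $z\in Q_d$ in the boxes $(i,a)$ such that
$$
i^{(k)}=u,\qquad a_k=c,\qquad\text{and}\qquad a_j=\lambda(i^{(j)})\ \text{ for all }j>k.
$$
The \emph{bit} of this counter and the \emph{symbol} of $u$ are
$$
\beta^\lambda_{u,c}(z)=\bigl\lfloor W^\lambda_{u,c}(z)/g_k\bigr\rfloor\bmod2\in\bbF_2
\qquad\text{and}\qquad
\sigma^\lambda_u(z)=\sum_{c\in\Sigma}\beta^\lambda_{u,c}(z)\,c\in\Sigma .
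$$
If $\lambda$ is defined on more nodes, we use the same notation and ignore its values at levels $k$ and below.
\end{definition}

\begin{observation}\label{obs:independent}
Fix $k$ and $\lambda$, and let $z$ be uniformly random. Then the counters $W^\lambda_{u,c}(z)$, where $u\in V_k$ and
$c\in\Sigma$, are independent. Each of them falls in any given residue class modulo $g_k$ with probability at most
$1.1/g_k$, and its bit takes any given value with probability at most $0.55$.
\end{observation}
\begin{proof}
The counters count disjoint sets of coordinates. Each set has size at least $b\geq100(2g_k)^2$. Apply
Claim~\ref{cl:residues} with the moduli $g_k$ and $2g_k$.
\end{proof}

We will need to know that for a typical vertex, most symbols are not changed by a few flips.

\begin{definition}
A node $u\in V_k$ is \emph{fragile} for $(\lambda,z)$ if there are $c\in\Sigma$ and an integer $t$ with $|t|\leq\theta g_k$
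such that
$$
\bigl\lfloor(W^\lambda_{u,c}(z)+t)/g_k\bigr\rfloor\neq\bigl\lfloor W^\lambda_{u,c}(z)/g_k\bigr\rfloor .
$$
A vertex $z$ is \emph{stable} if for every $k$ and every labeling $\lambda$ above level $k$, fewer than $n_k/50$ nodes of
$V_k$ are fragile for $(\lambda,z)$.
\end{definition}

\begin{lemma}\label{lem:stable}
A uniformly random vertex is stable with probability at least $6/7$.
\end{lemma}
\begin{proof}
Fix $k$ and $\lambda$. A counter makes its node fragile only if it falls in one of $2\lfloor\theta g_k\rfloor$ residue
classes modulo $g_k$. By Observation~\ref{obs:independent}, the nodes of $V_k$ are fragile independently, each with
probability at most $|\Sigma|\cdot2.2\theta\leq2^{-298}$. Hence the probability that at least $n_k/50$ of them are fragile
is at most $2^{n_k}\cdot2^{-298n_k/50}\leq2^{-4.9n_k}$. By~(\ref{eq:labelings}), the probability that this happens for
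some $\lambda$ is at most $2^{-3n_k}$. The numbers $n_k$ are distinct positive integers, so
$\sum_k2^{-3n_k}\leq1/7$.
\end{proof}

\subsection{The map \texorpdfstring{$\pi$}{pi}}

For each $k$, fix permutations $\tau_{k,1},\dots,\tau_{k,100}$ of $V_k$ as in Claim~\ref{cl:mixing}. Define a map
$\Phi_k\colon\Sigma^{V_k}\to\Sigma^{V_k}$ by
\begin{equation}\label{eq:Phi}
(\Phi_k\sigma)_u[j]=\sigma_{\tau_{k,j}(u)}[j].
\end{equation}
This map permutes the bits of its argument, so it is a bijection. Write
$\sigma^\lambda_{(k)}(z)=(\sigma^\lambda_u(z))_{u\in V_k}$ for the vector of all symbols at level $k$.

We assign to every $x\in Q_d$ a labeling $\lambda_x$ of all nodes. The label of a node is the change that $\Phi_k$ makes to
its symbol. Formally, for $k=h-1,h-2,\dots,0$, we let
\begin{equation}\label{eq:lambda}
\lambda_x(u)=\sigma^{\lambda_x}_u(x)+\bigl(\Phi_k\sigma^{\lambda_x}_{(k)}(x)\bigr)_u\qquad\text{for }u\in V_k .
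\end{equation}
The right-hand side involves only the labels above level $k$, which have already been defined. For each leaf $i$, we say
that $x$ \emph{selects} the box
$$
\bigl(i,\ (\lambda_x(i^{(0)}),\dots,\lambda_x(i^{(h-1)}))\bigr).
$$

Let $\rho$ be the map from Claim~\ref{cl:successor}. Let $A$ be the set of stable vertices $x$ such that $\rho$ is defined on
the content of each of the $n$ boxes selected by $x$. For $x\in A$, let $\pi(x)$ be the vertex obtained by applying $\rho$ to
each of these boxes. Thus $\pi$ changes exactly $n$ zeros to ones, which proves item 1.

\begin{lemma}\label{lem:effect}
Let $x\in A$, $\lambda=\lambda_x$, and $u\in V_k$. Then
$$
W^\lambda_{u,c}(\pi(x))=\begin{cases}W^\lambda_{u,c}(x)+g_k,&\text{if }c=\lambda(u),\\
W^\lambda_{u,c}(x),&\text{otherwise}.\end{cases}
$$
Consequently, $\sigma^\lambda_{(k)}(\pi(x))=\Phi_k\sigma^\lambda_{(k)}(x)$.
\end{lemma}
\begin{proof}
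The box selected for a leaf under $u$ is counted by $W^\lambda_{u,\lambda(u)}$ and by no other counter of $u$. There are $g_k$
such leaves, and the weight of each selected box grows by one. The boxes of the other leaves are not counted at $u$. This
proves the first statement. It follows that the bit $\beta^\lambda_{u,\lambda(u)}$ changes and the other bits of $u$ do not.
Hence the symbol of $u$ changes by $\lambda(u)$, and the second statement follows from~(\ref{eq:lambda}).
\end{proof}

\begin{lemma}
The map $\pi$ is injective.
\end{lemma}
\begin{proof}
We recover $x$ from $y=\pi(x)$. Suppose that we know $\lambda_x$ above level $k$; for $k=h-1$ there is nothing to know.
Then we can compute $\sigma^{\lambda_x}_{(k)}(y)$. By Lemma~\ref{lem:effect}, applying $\Phi_k^{-1}$ to this vector gives
$\sigma^{\lambda_x}_{(k)}(x)$, and then~(\ref{eq:lambda}) gives $\lambda_x$ on $V_k$. In this way, we find all of
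$\lambda_x$, and hence the selected boxes. Applying $\rho^{-1}$ to these boxes of $y$, we get $x$.
\end{proof}

\begin{lemma}
Item 2 of Theorem~\ref{thm:block} holds.
\end{lemma}
\begin{proof}
Let $x$ be uniformly random, and condition on the weights of all boxes modulo $2g$. Since $2g_k$ divides $2g$, these
residues determine every counter modulo $2g_k$ at every level $k$. Hence they determine whether $x$ is stable and which
boxes it selects.

After the conditioning, the boxes are still independent, and each is uniform among the strings whose weight has the
given residue. By Claims~\ref{cl:residues} and~\ref{cl:successor}, the conditional probability that $\rho$ is undefined on
a given box is at most
$$
\frac{1/\sqrt b}{0.9/(2g)}\leq\frac{3g}{\sqrt b}.
$$
Therefore, if the residues make $x$ stable, then $x\in A$ with conditional probability at least $(1-3g/\sqrt b)^n$. It
remains to apply Lemma~\ref{lem:stable}.
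\end{proof}

\section{The blocking set}\label{sec:blocking}

In this section, we define $B$ and prove items 3 and 4 of Theorem~\ref{thm:block}.

\begin{definition}
A vertex $z$ has a \emph{coincidence at level $k$} if there are a labeling $\lambda$ above level $k$ and disjoint sets
$S,T\subset V_k$ with $|S|,|T|\geq0.47n_k$ such that
\begin{equation}\label{eq:coincidence}
\sigma^\lambda_u(z)[j]=\sigma^\lambda_{\tau_{k,j}(u)}(z)[j]
\qquad\text{for all }u\in T\text{ and }j\in[100]\text{ with }\tau_{k,j}(u)\in S .
\end{equation}
Let $B$ be the set of vertices that have a coincidence at some level.
\end{definition}

\subsection{Coincidences are rare}

\begin{lemma}
We have $|B|\leq2^{-5N}2^d$.
\end{lemma}
\begin{proof}
Fix $k$, $\lambda$, $S$, and $T$, and let $z$ be uniformly random. Let $E$ be the set of pairs $(u,j)$ that appear
in~(\ref{eq:coincidence}). By Claim~\ref{cl:mixing}, $|E|\geq10n_k$.

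Condition on all bits $\beta^\lambda_{v,c}(z)$ at level $k$ except the bits $\beta^\lambda_{u,e_j}(z)$ with $(u,j)\in E$. Since
$S$ and $T$ are disjoint, this fixes the right-hand side of every equation in~(\ref{eq:coincidence}). The left-hand side of
the equation for $(u,j)$ is
$$
\sum_{c\,:\,c[j]=1}\beta^\lambda_{u,c}(z).
$$
The only basis vector $c$ with $c[j]=1$ is $e_j$, so this sum is $\beta^\lambda_{u,e_j}(z)$ plus a fixed value. By
Observation~\ref{obs:independent}, the equations hold independently, each with probability at most $0.55$. Thus all of them
hold with probability at most $0.55^{10n_k}\leq2^{-8.6n_k}$.

There are at most $3^{n_k}\leq2^{1.6n_k}$ choices for $(S,T)$ and, by~(\ref{eq:labelings}), at most $2^{1.6n_k}$ choices for
$\lambda$. Hence $z$ has a coincidence at level $k$ with probability at most $2^{-5.4n_k}$. The numbers $n_k$ are distinct
and at least $N\geq100$, so
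$$
\Pr(z\in B)\leq\sum_k2^{-5.4n_k}\leq2\cdot2^{-5.4N}\leq2^{-5N}.\qedhere
$$
\end{proof}

\subsection{Every short walk meets a coincidence}

Fix $x\in A$ and a walk from $x$ to $\pi(x)$ of length at most $hn/\kappa=\theta hn/50$. For the rest of the section, let
$\lambda=\lambda_x$. We keep this labeling fixed as we move along the walk.

Consider a step that flips a coordinate in a box $(i,a)$. We call it \emph{stray at level $k$} if
$$
a_k\neq\lambda(i^{(k)})\qquad\text{and}\qquad a_j=\lambda(i^{(j)})\ \text{ for all }j>k.
$$
In this case, we \emph{charge} the step to the node $i^{(k)}$. By the definition of the counters, the steps charged to a node
$u$ are exactly those that change a counter $W^\lambda_{u,c}$ with $c\neq\lambda(u)$.

A step can be stray only at the highest level $k$ for which $a_k\neq\lambda(i^{(k)})$. So every step is stray at no more
than one level, and there is a level $k$ at which at most $\theta n/50$ steps are stray. Fix this level. We call a node
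$u\in V_k$ \emph{clean} if it is not fragile for $(\lambda,x)$ and at most $\theta g_k$ steps are charged to it.

\begin{claim}\label{cl:many-clean}
At least $0.96n_k$ nodes of $V_k$ are clean.
\end{claim}
\begin{proof}
Since $x$ is stable, fewer than $n_k/50$ nodes are fragile. The number of nodes charged for more than $\theta g_k$ steps is
at most $(\theta n/50)/(\theta g_k)=n_k/50$.
\end{proof}

Let $z$ be a vertex of the walk. We say that $u\in V_k$ is \emph{old} at $z$ if
$\beta^\lambda_{u,\lambda(u)}(z)=\beta^\lambda_{u,\lambda(u)}(x)$, and \emph{new} at $z$ otherwise. The next claim says that
the symbol of a clean node takes only two values along the walk.

\begin{claim}\label{cl:two-values}
For every clean node $u$ and every vertex $z$ of the walk,
$$
\sigma^\lambda_u(z)=\begin{cases}\sigma^\lambda_u(x),&\text{if $u$ is old at $z$},\\
\bigl(\Phi_k\sigma^\lambda_{(k)}(x)\bigr)_u,&\text{if $u$ is new at $z$}.\end{cases}
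$$
\end{claim}
\begin{proof}
Let $c\neq\lambda(u)$. Only the steps charged to $u$ can change $W^\lambda_{u,c}$, and each changes it by at most one. Hence
$|W^\lambda_{u,c}(z)-W^\lambda_{u,c}(x)|\leq\theta g_k$. Since $u$ is not fragile for $(\lambda,x)$, we get
$\beta^\lambda_{u,c}(z)=\beta^\lambda_{u,c}(x)$. Therefore, $\sigma^\lambda_u(z)$ equals $\sigma^\lambda_u(x)$ if $u$ is old,
and $\sigma^\lambda_u(x)+\lambda(u)$ if $u$ is new. Now use~(\ref{eq:lambda}).
\end{proof}

\begin{proof}[Proof of item 4 of Theorem~\ref{thm:block}]
Let $m$ be the number of clean nodes. All of them are old at $x$. By Lemma~\ref{lem:effect}, all of them are new at
$\pi(x)$. A step affects the counters of at most one node of $V_k$, so it changes the number of new clean nodes by at most
one. Hence the walk has a vertex $z$ at which exactly $\lfloor m/2\rfloor$ clean nodes are new.

Let $T$ be the set of these nodes, and let $S$ be the set of the remaining clean nodes. By Claim~\ref{cl:many-clean} and the
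bound $n_k\geq100$, both sets have size at least $0.48n_k-\frac12\geq0.47n_k$. Consider $u\in T$ and $j\in[100]$ such that
$v=\tau_{k,j}(u)$ lies in $S$. Using Claim~\ref{cl:two-values} for $u$, then~(\ref{eq:Phi}), and then
Claim~\ref{cl:two-values} for $v$, we get
$$
\sigma^\lambda_u(z)[j]=\bigl(\Phi_k\sigma^\lambda_{(k)}(x)\bigr)_u[j]=\sigma^\lambda_v(x)[j]=\sigma^\lambda_v(z)[j].
$$
Thus~(\ref{eq:coincidence}) holds, and $z\in B$. This completes the proof of Theorem~\ref{thm:block}.
\end{proof}

\begin{thebibliography}{BCGM12}

\bibitem[BCGM12]{BCGM12}
J.~Bri\"et, S.~Chakraborty, D.~Garc\'ia-Soriano, and A.~Matsliah.
Monotonicity testing and shortest-path routing on the cube. \emph{Combinatorica}, 32, 2012.

\bibitem[BH85]{BH85}
A.~Borodin and J.~E. Hopcroft.
Routing, merging, and sorting on parallel models of computation. \emph{J. Comput. Syst. Sci.}, 30, 1985.

\bibitem[BMX08]{BMX08}
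C.~Busch, M.~Magdon-Ismail, and J.~Xi.
Optimal oblivious path selection on the mesh. \emph{IEEE Trans. Computers}, 57, 2008.

\bibitem[BTK51]{BTK51}
N.~G. de~Bruijn, C.~van Ebbenhorst~Tengbergen, and D.~Kruyswijk.
On the set of divisors of a number. \emph{Nieuw Arch. Wiskunde}, 23, 1951.

\bibitem[CS13]{CS13}
D.~Chakrabarty and C.~Seshadhri.
Optimal bounds for monotonicity and Lipschitz testing over hypercubes and hypergrids. In \emph{STOC}, 2013.

\bibitem[CS25]{CS25}
D.~Chakrabarty and C.~Seshadhri.
Directed hypercube routing, a generalized Lehman--Ron theorem, and monotonicity testing. In \emph{ITCS}, 2025.
arXiv:2409.02206.

\bibitem[GHZ21]{GHZ21}
M.~Ghaffari, B.~Haeupler, and G.~Zuzic.
Hop-constrained oblivious routing. In \emph{STOC}, 2021. arXiv:2011.10446.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.

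\bibitem[HRG22]{HRG22}
B.~Haeupler, H.~R\"acke, and M.~Ghaffari.
Hop-constrained expander decompositions, oblivious routing, and distributed universal optimality. In \emph{STOC}, 2022.

\bibitem[JL84]{JL84}
W.~B. Johnson and J.~Lindenstrauss.
Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.}, 26, 1984.

\bibitem[JR13]{JR13}
M.~Jha and S.~Raskhodnikova.
Testing and reconstruction of Lipschitz functions with applications to data privacy. \emph{SIAM J. Comput.}, 42, 2013.

\bibitem[KKT91]{KKT91}
C.~Kaklamanis, D.~Krizanc, and T.~Tsantilas.
Tight bounds for oblivious routing in the hypercube. \emph{Math. Systems Theory}, 24, 1991.

\bibitem[LR01]{LR01}
E.~Lehman and D.~Ron.
On disjoint chains of subsets. \emph{J. Combin. Theory Ser. A}, 94, 2001.

\bibitem[Lub90]{Lub90}
A.~Lubiw.
Counterexample to a conjecture of Szymanski on hypercube routing. \emph{Inform. Process. Lett.}, 35, 1990.

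\bibitem[MMR19]{MMR19}
K.~Makarychev, Y.~Makarychev, and I.~Razenshteyn.
Performance of Johnson--Lindenstrauss transform for $k$-means and $k$-medians clustering. In \emph{STOC}, 2019.

\bibitem[Szy89]{Szy89}
T.~Szymanski.
On the permutation capability of a circuit-switched hypercube. In \emph{ICPP}, 1989.

\bibitem[VB81]{VB81}
L.~G. Valiant and G.~J. Brebner.
Universal schemes for parallel communication. In \emph{STOC}, 1981.

\end{thebibliography}

\appendix

\section{Residues, chains, and random permutations}\label{sec:facts}

\begin{proof}[Proof of Claim~\ref{cl:residues}]
Let $p_t=\binom mt2^{-m}$. The sequence $(p_t)$ is unimodal, and $\max_tp_t\leq1/\sqrt m$. The elements of two different
residue classes alternate along the integers. So the difference between the probabilities of the two classes is an
alternating sum of a nonnegative unimodal sequence.

Let $p$ be the largest term of this sequence, and assume without loss of generality that it has a plus sign. The terms up
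to and including $p$ add up to a number in $[0,p]$, and the remaining terms add up to a number in $[-p,0]$. Hence the two
probabilities differ by at most $p\leq1/\sqrt m\leq0.1/M$. Since the average of the $M$ probabilities is $1/M$, the claim
follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:successor}]
By~\cite{BTK51}, the cube $\{0,1\}^b$ can be partitioned into $\binom b{\lfloor b/2\rfloor}\leq2^b/\sqrt b$ chains in which
each element is obtained from the previous one by changing a single $0$ to a $1$. Let $\rho$ map every element that is not
last in its chain to the next element.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:mixing}]
Choose the permutations independently and uniformly at random. Fix $S$ and $T$, and let $X$ be the number of pairs $(u,j)$
in question. Then $\Exp X=100|S||T|/m\geq22m$. For each $j$, the values $\tau_j(u)$ with $u\in T$ are $|T|\leq m$ samples from
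$V$ drawn without replacement. By~\cite[Theorem 4]{Hoe63}, the moment generating function of $X$ is at most that of the
corresponding sum for sampling with replacement. Hence Hoeffding's bound applies, and
$$
\Pr(X<10m)\leq\exp\Bigl(-\frac{2(12m)^2}{100m}\Bigr)=e^{-2.88m}.
$$
There are at most $3^m$ choices for $(S,T)$, and $3^me^{-2.88m}<1$.
\end{proof}

\section{Maps into Hilbert space}\label{sec:hilbert}

In this section, we show that the logarithmic loss in Theorem~\ref{thm:lipschitz} cannot occur for Hilbert-valued maps. We
use the following result on real-valued functions.

\begin{theorem}[Chakrabarty and Seshadhri~\cite{CS13}]\label{thm:scalar}
There is an absolute constant $c_0\geq1$ such that every function $Q_d\to\bbR$ that stretches $m$ edges can be made
$1$-Lipschitz by changing at most $c_0m$ of its values.
\end{theorem}

We reduce to this case by a Gaussian projection, as in~\cite{JL84}. Following the technique of Makarychev, Makarychev, and
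Razenshteyn~\cite{MMR19}, we avoid a union bound over all pairs: we let the projection distort a small fraction of them and
then discard a few outlying points.

\begin{theorem}
Let $\eps\in(0,1/2)$, and let $f$ be a map from $Q_d$ to a Hilbert space that stretches at most an $\eps/(10c_0d)$ fraction
of the edges. Then $f$ is $O\bigl(\sqrt{\log(d/\eps)}\bigr)$-Lipschitz on a set of at least $(1-\eps)2^d$ vertices.
\end{theorem}
\begin{proof}
We may assume that the target is finite-dimensional. Let $\gamma$ be a standard Gaussian vector in it, and let $\xi$ be a
standard real Gaussian. Choose $L=O\bigl(\sqrt{\log(d/\eps)}\bigr)$ so that $\Pr(|\xi|>L)\leq\eps/(10c_0d)$, and let
$f_\gamma(x)=\langle f(x),\gamma\rangle/L$.

An edge that is not stretched by $f$ is stretched by $f_\gamma$ with probability at most $\eps/(10c_0d)$. The cube has
$d2^{d-1}$ edges, so the expected number of edges stretched by $f_\gamma$ is at most $\eps2^d/(10c_0)$. Let $Z_\gamma$ be a
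smallest set outside of which $f_\gamma$ is $1$-Lipschitz, with ties broken lexicographically. By Theorem~\ref{thm:scalar},
$\Exp|Z_\gamma|\leq\eps2^d/10$. Hence the set
$$
G=\{x:\Pr(x\in Z_\gamma)\leq1/10\}
$$
contains at least $(1-\eps)2^d$ vertices.

Let $x,y\in G$. With probability at least $0.8$, neither lies in $Z_\gamma$, and then
$|\langle f(x)-f(y),\gamma\rangle|\leq L\dist(x,y)$. On the other hand,
$|\langle f(x)-f(y),\gamma\rangle|\geq\|f(x)-f(y)\|$ with probability at least $\Pr(|\xi|\geq1)>0.3$. The two events
intersect, so $\|f(x)-f(y)\|\leq L\dist(x,y)$.
\end{proof}

\end{document}
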